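\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Taylor's formula and Ivanisvili's extension of the Ehrhard inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili characterized the functions $H$ with nonvanishing partial derivatives, and the numbers $a,b>0$, for which a Gaussian measure $\mu$ satisfies
$$
\int_{\R^n}\esssup_{y\in\R^n} H\left(f\left(\frac{z-y}{a}\right),g\left(\frac{y}{b}\right)\right)d\mu(z)\geq H\left(\int_{\R^n}f\,d\mu,\int_{\R^n}g\,d\mu\right)
$$
for all Borel $f,g$. He also showed that his conditions remain necessary for general measures. We give a short proof of both parts from Taylor's formula and Jensen's inequality. It uses no heat equation, maximum principle or stochastic calculus, and it treats all admissible $a,b$ at once. It requires two derivatives of $H$ instead of three, and two moments of $\mu$ instead of five.
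\end{abstract}

\maketitle

\section{Introduction}

Fix numbers $a,b>0$, a dimension $n\geq1$, and a function $H=H(u,v)$ of class $C^2$ on a rectangle $\Omega=I\times J$. The intervals $I,J$ are compact; unbounded closed intervals are reduced to this case in the Appendix. Let $\mu$ be an absolutely continuous probability measure on $\R^n$ with finite second moment. To Borel functions $f:\R^n\to I$ and $g:\R^n\to J$ we associate
$$
h(z)=\esssup_{y\in\R^n} H\left(f\left(\frac{z-y}{a}\right),g\left(\frac{y}{b}\right)\right),
$$
where null sets are those of Lebesgue measure. The problem is to decide when
\begin{equation}\label{main}
\int_{\R^n}h\,d\mu\geq H\left(\int_{\R^n}f\,d\mu,\int_{\R^n}g\,d\mu\right)
\end{equation}
for every such pair $f,g$. We give a new proof of the answer found by Ivanisvili \cite[Theorem~1]{Iv}.

\begin{theorem}\label{thm}
Assume that $H_u$ and $H_v$ have no zeros in $\Omega$. If \eqref{main} holds for all Borel $f,g$, then
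\begin{gather}
\D H:=a^2\frac{H_{uu}}{H_u^2}+(1-a^2-b^2)\frac{H_{uv}}{H_uH_v}+b^2\frac{H_{vv}}{H_v^2}\geq0\quad\text{on }\Omega,\label{pdi}\\
|1-a^2-b^2|\leq2ab,\qquad (a+b-1)\int_{\R^n}x\,d\mu=0.\label{ab}
\end{gather}
Conversely, for Gaussian $\mu$, conditions \eqref{pdi} and \eqref{ab} imply \eqref{main} for all Borel $f,g$.
\end{theorem}

A Gaussian measure here is any image of the standard one, $\gamma$, under an invertible affine map. Condition \eqref{ab} says that $|a-b|\leq1\leq a+b$, and that $\mu$ is centered if $a+b>1$. In \cite{Iv} the theorem is stated for $H\in C^3$ and measures with five moments. It contains the Pr\'ekopa--Leindler inequality and the inequality of Ehrhard \cite{Eh} and Borell \cite{Bo1,Bo2}.

The proof of sufficiency in \cite{Iv} starts from a Jensen inequality for correlated Gaussian vectors, which comes from the parabolic maximum principle. This is applied to a function of three variables built from a large power $H^R$. The minors of a $3\times3$ matrix are then estimated, separately for $|1-a^2-b^2|=2ab$ and $|1-a^2-b^2|<2ab$, and \eqref{main} follows by duality as $R\to\infty$. Earlier, Ivanisvili and Volberg \cite[Corollary~5.2]{IV} had proved sufficiency for smooth compactly supported $f,g$ by Borell's maximum principle \cite{Bo1,BH}. A footnote in \cite{Iv} points out the difficulty of adapting that argument to discontinuous functions. For Ehrhard's function $H$ there are also proofs by a stochastic game \cite{vH} and by interpolation \cite{NP}.

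Our proof consists of three lemmas. For necessity we use quadratic test functions, as \cite{Iv} does. There $h$ is estimated by a piecewise maximization, after which a quadratic polynomial must be analyzed on a half-plane. Lemma~\ref{lem:test} avoids both steps by prescribing a majorant of $h$ first and fitting $f,g$ under it.

For sufficiency we smooth $f$ and $g$ by Gaussian averages $f_t,g_t$, and follow the maximum of $H(f_t(x),g_t(y))$ over $ax+by=z$. Lemma~\ref{lem:jensen} bounds this maximum in terms of $h$, using only that $e^{\lambda H}$ is convex in each variable for large $\lambda$. This disposes of both the discontinuities and the essential supremum. Lemma~\ref{lem:step} moves $t$ forward by a small step, at the cost of one Taylor expansion.

Several ingredients are borrowed. The correlation $\rho$ in Lemma~\ref{lem:step}, and the use of the first order condition at an extremal point, come from Borell's method \cite{Bo1,Bo2,BH,IV}; see also \cite{vH}. That lemma is a finite difference version of the principle that sup-convolutions of solutions are subsolutions, which is used in \cite{ILS} for the Borell--Brascamp--Lieb inequality. The small steps are added up as in Lindeberg's proof of the central limit theorem. Gaining convexity by exponentiation is a standard device, though we have not seen it used as in Lemma~\ref{lem:jensen}.

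Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm}, which relies on none of the cited results. Section~\ref{sec:app} recalls how the Ehrhard inequality follows.

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Passing from $H(u,v)$, $f$, $g$ to $H(\pm u,\pm v)$, $\pm f$, $\pm g$ affects neither \eqref{main} nor \eqref{pdi}. We therefore assume throughout that
$$
H_u>0\quad\text{and}\quad H_v>0\quad\text{on }\Omega.
$$
By Tonelli's theorem $h$ is Borel and, after a linear change of variables,
\begin{equation}\label{ae}
H(f(x),g(y))\leq h(ax+by)\quad\text{for almost every }(x,y)\in\R^{2n}.
\end{equation}

\subsection{The necessity condition}

Fix an interior point $(u,v)$ of $\Omega$, a real number $\tau$, and $c>ab|\tau|$. With the derivatives of $H$ evaluated at $(u,v)$, put
$$
\kappa=\frac{H_{uv}}{H_uH_v}+\tau,\qquad
\alpha=a^2\left(\kappa-\frac{H_{uu}}{H_u^2}\right)-c,\qquad
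\beta=b^2\left(\kappa-\frac{H_{vv}}{H_v^2}\right)-c.
$$

\begin{lemma}\label{lem:test}
There are bounded Borel functions $\varphi:\R\to I$, $\psi:\R\to J$ and $\chi:\R\to\R$, given near the origin by
\begin{equation}\label{poly}
\varphi(x)=u+\frac{ax+\alpha x^2/2}{H_u},\qquad
\psi(y)=v+\frac{by+\beta y^2/2}{H_v},\qquad
\chi(z)=H(u,v)+z+\frac{\kappa z^2}{2},
\end{equation}
such that
\begin{equation}\label{major}
H(\varphi(x),\psi(y))\leq\chi(ax+by)\quad\text{for all }x,y\in\R.
\end{equation}
\end{lemma}

We first deduce necessity from the lemma. Let $X$ have law $\mu$, and let $e$ be a unit vector. Write $X\cdot e=m+Y$, where $\E Y=0$ and $\E Y^2=\sigma^2>0$, and set $d=(1-a-b)m$. For real $\eps$ take
$$
f(x)=\varphi\big(\eps(x\cdot e-m)\big),\qquad g(y)=\psi\big(\eps(y\cdot e-m)\big).
$$
By \eqref{major} we have $h(X)\leq\chi(\eps(Y+d))$, so \eqref{main} gives
$$
\E\chi(\eps(Y+d))\geq H\big(\E\varphi(\eps Y),\E\psi(\eps Y)\big).
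$$
At a point $r$, each of $\varphi,\psi,\chi$ differs from its polynomial in \eqref{poly} by at most $Cr^2\mathbf 1_{\{|r|>\delta\}}$, for some $C,\delta>0$. Since $\E Y^2<\infty$, replacing these functions by the polynomials changes each expectation by $o(\eps^2)$. Hence
$$
\eps d+\frac{\eps^2}{2}\kappa(\sigma^2+d^2)\geq\frac{\eps^2}{2}(\alpha+\beta)\sigma^2+o(\eps^2)\quad\text{as }\eps\to0.
$$
Both signs of $\eps$ are allowed, so $d=0$. As $e$ is arbitrary, this is the second condition in \eqref{ab}. The terms of order $\eps^2$ now give
$$
0\leq\kappa-\alpha-\beta=\D H(u,v)+(1-a^2-b^2)\tau+2c.
$$
Letting $c\downarrow ab|\tau|$, we find that
$$
\D H(u,v)+(1-a^2-b^2)\tau+2ab|\tau|\geq0\quad\text{for every }\tau\in\R.
$$
The choice $\tau=0$ gives \eqref{pdi} in the interior of $\Omega$, hence everywhere by continuity. Letting $\tau\to\pm\infty$ gives $|1-a^2-b^2|\leq2ab$.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
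For the polynomials \eqref{poly}, Taylor's formula reads
\begin{align*}
H(\varphi(x),\psi(y))
&=H(u,v)+ax+by\\
&\qquad+\tfrac12\big[(a^2\kappa-c)x^2+2ab(\kappa-\tau)xy+(b^2\kappa-c)y^2\big]+o(x^2+y^2)\\
&=\chi(ax+by)-\tfrac12\big[cx^2+2ab\tau xy+cy^2\big]+o(x^2+y^2).
\end{align*}
The last bracket is positive definite, because $c>ab|\tau|$. So for all small $\delta>0$ and $|x|,|y|\leq\delta$, the point $(\varphi(x),\psi(y))$ lies in $\Omega$ and \eqref{major} holds.

Now redefine $\varphi=\min I$ and $\psi=\min J$ outside $[-\delta,\delta]$, and $\chi(z)=\max_\Omega H$ for $|z|>(a+b)\delta$. The only case of \eqref{major} left to check is $|ax+by|\leq(a+b)\delta$ with $\max(|x|,|y|)>\delta$. There the right side is $H(u,v)+O(\delta)$, while the left side is at most
$$
\max\{H(\min I,v),\,H(u,\min J)\}+O(\delta).
$$
This maximum is strictly less than $H(u,v)$, so \eqref{major} holds once $\delta$ is small enough.
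\end{proof}

\subsection{The sufficiency for the Gaussian measure}

Let $\mu$ be the image of $\gamma$ under $Tx=m+Lx$. By \eqref{ab} we have $(a+b)m=m$, so $T(ax+by)=aTx+bTy$. Thus the function associated to $f\circ T$ and $g\circ T$ is $h\circ T$, and we may assume that $\mu=\gamma$. We may also assume that $f=\min I$ and $g=\min J$ outside a ball. Indeed, this modification can only decrease $h$, and its effect on the right side of \eqref{main} tends to zero as the ball grows.

Let $\xi,\xi'$ be independent random vectors with law $\gamma$. For bounded Borel $\theta$ put $P_t\theta(x)=\E\theta(x+\sqrt t\,\xi)$. Recall that $P_sP_t=P_{s+t}$, and that $P_t\theta\to\theta$ almost everywhere as $t\to0$. For $t>0$ set
$$
f_t=P_tf,\qquad g_t=P_tg,\qquad M_t(z)=\max_{ax+by=z}H(f_t(x),g_t(y)).
$$
The maximum is attained: if $(x,y)\to\infty$ with $ax+by=z$, then both $|x|$ and $|y|$ tend to infinity, and $H(f_t(x),g_t(y))\to\min_\Omega H$. The function $M_t$ is bounded, and it is Borel as a supremum of continuous functions of $z$.

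\begin{lemma}\label{lem:jensen}
There is $\lambda>0$ such that, for all $t>0$,
$$
M_t\leq\widetilde h_t:=\frac1\lambda\log P_{(a^2+b^2)t}\big(e^{\lambda h}\big).
$$
\end{lemma}

\begin{lemma}\label{lem:step}
Fix $\eps>0$. Then $M_{t+s}(z)\leq P_sM_t(z)+o(s)$ as $s\downarrow0$, uniformly in $t\geq\eps$ and $z\in\R^n$.
\end{lemma}

Here is how \eqref{main} follows. Fix $\eps\in(0,1)$ and apply Lemma~\ref{lem:step} $N$ times, with $s=(1-\eps)/N$. Since $P_s$ preserves order and constants, we get $M_1\leq P_{1-\eps}M_\eps+N\cdot o(1/N)$. Let $N\to\infty$ and use Lemma~\ref{lem:jensen}:
$$
H\left(\int f\,d\gamma,\int g\,d\gamma\right)=H(f_1(0),g_1(0))\leq M_1(0)\leq P_{1-\eps}M_\eps(0)\leq P_{1-\eps}\widetilde h_\eps(0).
$$
The functions $\widetilde h_\eps$ are uniformly bounded and tend to $h$ almost everywhere as $\eps\to0$. The last term is the integral of $\widetilde h_\eps$ against the centered Gaussian density of variance $1-\eps$, so it tends to $\int h\,d\gamma$ by dominated convergence.

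\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
Choose $\lambda>0$ so large that $H_{uu}+\lambda H_u^2\geq0$ and $H_{vv}+\lambda H_v^2\geq0$ on the compact set $\Omega$. Then $e^{\lambda H}$ is convex in each variable separately. Let $ax+by=z$. Apply Jensen's inequality in $\xi$ and then in $\xi'$. Since $(\xi,\xi')$ has a density, we may then use \eqref{ae}:
$$
e^{\lambda H(f_t(x),g_t(y))}
\leq\E\, e^{\lambda H(f(x+\sqrt t\,\xi),\,g(y+\sqrt t\,\xi'))}
\leq\E\, e^{\lambda h(z+\sqrt t\,(a\xi+b\xi'))}
=e^{\lambda\widetilde h_t(z)}.
$$
Taking the maximum over $x,y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By \eqref{ab} the number $\rho=(1-a^2-b^2)/(2ab)$ lies in $[-1,1]$. Put $\eta=\rho\xi+\sqrt{1-\rho^2}\,\xi'$. Then $\xi$, $\eta$ and $a\xi+b\eta$ all have law $\gamma$, the last because $a^2+2ab\rho+b^2=1$.

Let $(x,y)$, with $ax+by=z$, attain the maximum $M_{t+s}(z)$. Define
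$$
U=f_t(x+\sqrt s\,\xi),\quad V=g_t(y+\sqrt s\,\eta),\quad u=\E U=f_{t+s}(x),\quad v=\E V=g_{t+s}(y).
$$
Then $H(u,v)=M_{t+s}(z)$ and $H(U,V)\leq M_t(z+\sqrt s\,(a\xi+b\eta))$. Therefore
\begin{equation}\label{gap}
P_sM_t(z)-M_{t+s}(z)\geq\E H(U,V)-H(u,v).
\end{equation}
From now on the derivatives of $H$ are evaluated at $(u,v)$. The function $w\mapsto H(f_{t+s}(x+bw),g_{t+s}(y-aw))$ is maximal at $w=0$, so
$$
\frac{H_u}{a}\nabla f_{t+s}(x)=\frac{H_v}{b}\nabla g_{t+s}(y)=:p.
$$

Differentiating the Gaussian kernel shows that the first and second derivatives of $f_t$ and $g_t$ are bounded uniformly in $t\geq\eps$. Hence $p$ is bounded, and the constants below do not depend on $t$, $z$ or $s\leq1$. Taylor's formula and $\E\xi=0$ give $f_{t+s}=P_sf_t=f_t+O(s)$ on $\R^n$, so $U=f_{t+s}(x+\sqrt s\,\xi)+O(s)$. Expanding at $x$, and treating $V$ in the same way, we obtain
$$
U-u=\sqrt s\,\frac{a}{H_u}\,p\cdot\xi+O(sG),\qquad
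V-v=\sqrt s\,\frac{b}{H_v}\,p\cdot\eta+O(sG),
$$
where $G=1+|\xi|^2+|\eta|^2$.

Now expand $H(U,V)$ to second order at $(u,v)$. The linear terms have mean zero. The remainder is at most $R^2\omega(R)$ in absolute value, where $R=|U-u|+|V-v|\leq C\sqrt s\,G$ and $\omega$ is a bounded nondecreasing modulus of continuity of the Hessian of $H$. Its mean is thus bounded by $C^2s\,\E[G^2\omega(C\sqrt s\,G)]$, which is $o(s)$ by dominated convergence. Finally, $p\cdot\xi$ and $p\cdot\eta$ have variance $|p|^2$ and covariance $\rho|p|^2$, whence
\begin{align*}
\E H(U,V)-H(u,v)
&=\frac{s|p|^2}{2}\left(a^2\frac{H_{uu}}{H_u^2}+2ab\rho\,\frac{H_{uv}}{H_uH_v}+b^2\frac{H_{vv}}{H_v^2}\right)+o(s)\\
&=\frac{s|p|^2}{2}\,\D H(u,v)+o(s).
\end{align*}
Together with \eqref{pdi} and \eqref{gap}, this proves the lemma and completes the proof of Theorem~\ref{thm}.
\end{proof}

\section{Applications}\label{sec:app}

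We include the usual passage from functions to sets, so that the above is also a complete proof of the inequality of Ehrhard and Borell. Write $\Phi$ for the standard normal distribution function.

\begin{corollary}[\cite{Eh,Bo1,Bo2}]
Let $|a-b|\leq1\leq a+b$, and let $A,B\subset\R^n$ be Borel sets with $\gamma(A),\gamma(B)\in(0,1)$. Let $S\subset aA+bB$ be the set of those $z$ for which $(z-aA)\cap bB$ has positive Lebesgue measure. Then
$$
\gamma(S)\geq\Phi\big(a\Phi^{-1}(\gamma(A))+b\Phi^{-1}(\gamma(B))\big).
$$
\end{corollary}

\begin{proof}
On $(0,1)^2$ take $H(u,v)=\Phi(w)$, where $r=\Phi^{-1}(u)$, $s=\Phi^{-1}(v)$ and $w=ar+bs$. Then $H_u,H_v>0$, and the identity $\Phi''(x)=-x\Phi'(x)$ gives
$$
\frac{H_{uu}}{H_u^2}=\frac{r-aw}{a\Phi'(w)},\qquad
\frac{H_{uv}}{H_uH_v}=-\frac{w}{\Phi'(w)},\qquad
\frac{H_{vv}}{H_v^2}=\frac{s-bw}{b\Phi'(w)}.
$$
Hence $\D H=0$. For $0<\delta<q<1$ apply Theorem~\ref{thm} on $[\delta,q]^2$, with $f$ equal to $q$ on $A$ and to $\delta$ elsewhere, and with $g$ defined likewise from $B$. We have $h\leq1$ on $S$, and $h\leq\max\{H(\delta,q),H(q,\delta)\}$ off $S$. Letting $\delta\to0$ gives $\gamma(S)\geq H(q\gamma(A),q\gamma(B))$. Now let $q\to1$.
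\end{proof}

\section{Appendix}

Theorem~\ref{thm} remains true when the closed intervals $I,J$ are unbounded, with $f,g\in L^1(\mu)$ so that the right side of \eqref{main} makes sense. Necessity follows by restricting $H$ to compact rectangles. For sufficiency we again take $H_u,H_v>0$, and truncate.

Suppose first that $f\leq u^*$ and $g\leq v^*$, each with equality on a set of positive measure. Choose nonincreasing sequences $u_k\to\inf I$ and $v_k\to\inf J$, in $I$ and $J$ respectively, with $u_k\leq u^*$ and $v_k\leq v^*$. Put
$$
c_k=\max\{H(u_k,v^*),\,H(u^*,v_k)\}.
$$
The function associated to the bounded pair $\max(f,u_k)$, $\max(g,v_k)$ is at most $\max(h,c_k)$. The compact case and the monotonicity of $H$ therefore give
$$
\int\max(h,c_k)\,d\mu\geq H\left(\int f\,d\mu,\int g\,d\mu\right).
$$
Since $g=v^*$ on a set of positive measure, $h\geq\lim_kH(u_k,v^*)$ everywhere. Similarly $h\geq\lim_kH(u^*,v_k)$. So the functions $\max(h,c_k)$, which are bounded above by $H(u^*,v^*)$, decrease to $h$. Monotone convergence shows that $h$ is integrable and satisfies \eqref{main}.

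For general $f,g$, apply this to $\min(f,u^*)$ and $\min(g,v^*)$, where $u^*\in I$ and $v^*\in J$ are such that $\{f\geq u^*\}$ and $\{g\geq v^*\}$ have positive measure. This truncation can only decrease $h$; in particular $\int h\,d\mu$ is well defined in $(-\infty,\infty]$. Letting $u^*\to\esssup f$ and $v^*\to\esssup g$ gives \eqref{main}.

\end{document}
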